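\documentclass[11pt]{article}

\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sm}{\setminus}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\begin{document}

\title{The dimension needed to tile with an arbitrary tile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a finite set of integers. Gruslys, Leader and Tan showed that $T$
tiles $\Z^d$ for some $d$. If the densest packing of $\Z$ by copies of $T$ has
density $\delta$, then $d$ must be at least $1/\delta$. We prove that
$d=O(1/\delta+\log|T|)$ is always enough. Neither term can be omitted, and a
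similar bound holds for tiles in $\Z^n$. In particular, this proves a
conjecture of Gruslys, Leader and Tan.
\end{abstract}

\section{Introduction}

A \emph{tile} is a finite set $T\subset\Z^n$. We write $t=|T|$ and always
assume that $t\ge2$. For $d\ge n$, a \emph{copy} of $T$ in $\Z^d$ is a set
obtained from $T\times\{0\}^{d-n}$ by permuting the coordinates, changing
their signs and translating, and $T$ \emph{tiles} $\Z^d$ if $\Z^d$ is a
disjoint union of such copies. Confirming a conjecture of Chalcraft, Gruslys,
Leader and Tan \cite{GLT} proved that every tile tiles some $\Z^d$. Let $d(T)$
be the least such $d$. What can make $d(T)$ large?

One possibility is that $T$ is hard to pack. For $m\ge n$, the \emph{packing
density} $\delta_m(T)$ is the supremum, over all $L$, of the proportion of the
cube $[L]^m=\{1,\dotsc,L\}^m$ that can be covered by disjoint copies of $T$
lying inside it. For $T\subset\Z$ we abbreviate $\delta_1(T)$ to $\delta(T)$.
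If such a tile tiles $\Z^d$, then the copies parallel to any one axis cover a
proportion at most $\delta(T)+o(1)$ of a large cube. Hence
\[
    d(T)\ge 1/\delta(T).
\]
An example from \cite{GLT} is the tile
\[
    \mathtt{XXXX...X...X...X...XXXX}\,.
\]
Its analogue with end blocks of length $q$ has $3q-1$ points and length
$q^2+2q-1$, and its packing density is of order $1/q$.

A tile may also pack very well and still need many dimensions. Consider
\[
    \mathtt{XX.XX.XX.XX.XX}\,,
\]
extended to have $t$ points. Its packing density is at least $2/3$. However, a
cube of side $3$ has odd size, and a copy of the tile meets the cube in an even
number of points unless one of its two ends lies there. So in a tiling of
$\Z^d$ the ends, which have density $2/t$, meet every such cube. This forces
$d\ge\log_3(t/2)$. This obstruction is due to Kisisel \cite{Kis} in the plane
and to Cambie \cite{Cam} in general.

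The known upper bound is very far from these lower bounds. For
$T\subset[k]^n$, the argument of \cite{GLT} gives
$d(T)\le\lceil\exp(100(n\log k)^2)\rceil$, and its authors conjectured that
the diameter of the tile should not matter.

\begin{conj}[Gruslys, Leader and Tan]\label{conj}
For tiles $T\subset\Z$, the dimension $d(T)$ is bounded in terms of $|T|$
alone.
\end{conj}

We prove much more: the packing density predicts $d(T)$ for each individual
tile, up to a constant factor and the logarithmic term seen in the second
example.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every tile $T\subset\Z^n$
with $t$ points and every $m\ge n$,
\[
    d(T)\le Cm\left(\frac{1}{\delta_m(T)}+\log(mt)\right).
\]
In particular, every tile $T\subset\Z$ satisfies
\[
    \frac1{\delta(T)}\;\le\; d(T)\;\le\;
    C\left(\frac1{\delta(T)}+\log t\right).
\]
\end{thm}

So $d(T)$ has order exactly $1/\delta(T)$ for every $T\subset\Z$ with
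$\delta(T)\le1/\log t$. Here are some other consequences.
\begin{enumerate}[(i)]
\item A maximal family of disjoint translates shows that
$\delta_n(T)\ge t/|T-T|\ge1/t$. Thus $d(T)=O(n(t+\log n))$, which proves
Conjecture~\ref{conj}.
\item If $T\subset[k]$, then also $\delta(T)\ge t/k$. So $d(T)=O(\sqrt k)$ for
every $T\subset[k]$. By the first example, this and the linear dependence on
$t$ in (i) are best possible.
\item If $T\subset[k]$ and $t\ge k/3$, as holds for almost all subsets of
$[k]$, then $d(T)=O(\log k)$. By the second example, this is best possible for
tiles of that size.
\item For any tile, let $m$ be the least dimension with $\delta_m(T)\ge1/2$.
Then $m\le d(T)=O(m\log(mt))$. Covering all of space costs only a logarithmic
factor more than covering half of it.
\end{enumerate}

Section~\ref{sec:special} treats the special case in which the packing density
is extremely close to $1$. In Section~\ref{sec:general} we reduce the general
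case to this one, using most of the tools from Section~\ref{sec:special} for a
second time. Section~\ref{sec:conclusion} contains some open problems.
Logarithms are natural unless a base is shown, and all implied constants are
absolute.

We close the introduction with some related work. Metrebian \cite{Met} showed
that an interval with its central point removed tiles $\Z^4$, and Cambie
\cite{Cam} showed that an interval with any one point removed tiles $\Z^3$.
Gruslys, Leader and Tomon \cite{GLTo} carried the method of \cite{GLT} over to
products of arbitrary finite set systems and used it to partition the Boolean
lattice into copies of a poset. We borrow the product setting from them, and
we borrow holes and coverings of multiplicity $1$ modulo $t$ from \cite{GLT}.
The general strategy of correcting a near-perfect packing with an absorber
goes back to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and its combination
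with signed solutions is familiar from Keevash's work on designs \cite{Kee}.
Finally, in \cite{GLT} every isometric image of $T$ counts as a copy. Our upper
bounds of course remain true with that definition, and the two definitions
agree when $T-T$ generates $\Z^n$.

\section{Tiling with a tile that almost tiles}\label{sec:special}

\subsection{Overview}

The tile $T\subset\Z^n$ is fixed from now on. This section is devoted to the
following result.

\begin{thm}\label{thm:special}
There is an absolute constant $c\ge1$ such that, if $m\ge n$ and
$\delta_m(T)>1-(mt)^{-c}$, then $d(T)\le 8m+O(n\log(mt))$.
\end{thm}

Later we will need to allow pieces other than copies of $T$, so we work in a
general setting. A \emph{space} is a countable set $V$ with a family of finite
non-empty subsets, called \emph{pieces}. A subset of $V$ is \emph{tilable} if
it is a (possibly empty) disjoint union of pieces, and it is a \emph{hole} if
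its complement is tilable. In particular, $V$ itself is a hole. The pieces of
a product $V\times W$ are the sets $R\times\{w\}$ and $\{v\}\times R'$, where
$R$ and $R'$ are pieces of $V$ and $W$. We regard $\Z^m$ as a space whose
pieces are the copies of $T$, so every piece of $\Z^m\times\Z^{m'}$ is a copy
of $T$ in $\Z^{m+m'}$.

Three immediate facts will be used without comment.
\begin{itemize}
\item A subset of a product is tilable if its slices parallel to one given
factor are all tilable.
\item If $H$ is a hole in $V$, and $H_v$ is a hole in $W$ for each $v\in H$,
then $\bigcup_{v\in H}\{v\}\times H_v$ is a hole in $V\times W$. In particular,
a product of holes is a hole.
\item Deleting a tilable subset from a hole leaves a hole.
\end{itemize}

The proof combines two weak substitutes for a tiling. The first is a
\emph{signed tiling of order $N$}, by which we mean tilable sets
$P_1,\dotsc,P_N$ and $P'_2,\dotsc,P'_N$ with
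\[
    \sum_{p=1}^N\ind{P_p}-\sum_{q=2}^N\ind{P'_q}=1
\]
at every point. The order can always be increased by adding empty sets. The
second is a list of $N$ pairwise disjoint holes. In
Section~\ref{subsec:absorb} we show that the two together give a true tiling
of a product of only five spaces, and that signed tilings of order $t^3+1$
always exist.

The main work is to find the disjoint holes. The \emph{multiplicity} of a list
of holes is the largest number of its terms that share a point. In
Section~\ref{subsec:sample} we use a dense packing to get many holes of
multiplicity polynomial in $mt$. In Section~\ref{subsec:separate} we bring the
multiplicity down, first to logarithmic size and then to $1$.
Section~\ref{subsec:complete} puts these steps together.

Besides Chernoff bounds, we use two standard probabilistic facts (see
\cite{AS}). If $N$ independent events each have probability at most $1/N$, then
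the probability that at least $r$ of them occur is at most
$\binom NrN^{-r}\le1/r!$. The \emph{local lemma} says that if each of finitely
many events has probability at most $p$ and is mutually independent of all but
at most $\Delta$ of the events (itself included), where $ep\Delta\le1$, then
with positive probability none of them occurs.

\subsection{Turning signed tilings into tilings}\label{subsec:absorb}

\begin{lem}\label{lem:absorb}
Let $N\ge2$. Suppose that a space $B$ has a signed tiling of order $N$ and that
a space $Y$ has $N$ pairwise disjoint holes. Then $B\times Y^4$ is tilable.
\end{lem}

We first show that it is enough to absorb one hole. The argument is modelled
on the exchange step in \cite[Section~3.2]{GLT}.

\begin{prop}\label{prop:exchange}
Let $Z$ be a hole in a space $V$, and let $Z\subset U\subset V$ with both $U$
and $U\sm Z$ tilable. If $Y$ has two disjoint holes $H_1,H_2$, then $V\times Y$
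is tilable.
\end{prop}

\begin{proof}
The following five sets are tilable and partition $V\times Y$:
\begin{gather*}
(V\sm Z)\times H_1,\qquad U\times H_2,\qquad
(U\sm Z)\times\big(Y\sm(H_1\cup H_2)\big),\\
(V\sm U)\times(Y\sm H_1),\qquad Z\times(Y\sm H_2).\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Let the holes be $H_1,\dotsc,H_N$. For $p,q\in[N]$, define subsets of $Y^3$ by
\begin{gather*}
A_p=H_p\times H_p\times H_1,\qquad A'_q=H_q\times H_q\times H_2,\\
W_{pq}=(Y\times H_p\times H_1)\cup(H_q\times H_p\times Y)\cup
(H_q\times Y\times H_2).
\end{gather*}
One should picture $W_{pq}$ as a wire of three segments, the first containing
$A_p$ and the last containing $A'_q$. It becomes tilable when either of these
sets is removed:
\begin{align*}
W_{pq}\sm A_p={}&\big((Y\sm H_p)\times H_p\times H_1\big)\sqcup
 \big(H_q\times H_p\times(Y\sm H_1)\big)\\
 &\sqcup\big(H_q\times(Y\sm H_p)\times H_2\big),\\
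W_{pq}\sm A'_q={}&\big((Y\sm H_q)\times H_p\times H_1\big)\sqcup
 \big(H_q\times H_p\times(Y\sm H_2)\big)\\
 &\sqcup\big(H_q\times(Y\sm H_q)\times H_2\big).
\end{align*}
Moreover, $W_{pq}$ and $W_{p'q'}$ are disjoint if $p\ne p'$ and $q\ne q'$.
Indeed, the second coordinate separates the first two segments of one wire from
the first two of the other, the first coordinate does the same for the last two
segments, and the third coordinate separates a first segment from a last one.

Take the signed tiling of $B$ and put $P'_1=B$. For each $x\in B$ the sets
$\{p:x\in P_p\}$ and $\{q:x\in P'_q\}$ have equal size. Fix a bijection between
them, viewed as a set $\Pi(x)$ of pairs $(p,q)$, and define
\[
    U=\bigsqcup_{x\in B}\;\bigsqcup_{(p,q)\in\Pi(x)}\{x\}\times W_{pq},
    \qquad Z=B\times A'_1.
\]
Then $Z$ is a hole in $B\times Y^3$ and $Z\subset U$. The set $U$ is
partitioned by the sets $P_p\times A_p$ and the sets
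$\{x\}\times(W_{pq}\sm A_p)$ with $(p,q)\in\Pi(x)$. Likewise, $U\sm Z$ is
partitioned by the sets $P'_q\times A'_q$ with $q\ge2$ and the sets
$\{x\}\times(W_{pq}\sm A'_q)$ with $(p,q)\in\Pi(x)$. All of these sets are
tilable, so Proposition~\ref{prop:exchange} applies.
\end{proof}

A signed tiling is easy to find.

\begin{lem}\label{lem:signed}
The space $\Z^n$ is a union of $t^2$ tilable sets, and $\Z^n\times\Z^n$ has a
signed tiling of order $t^3+1$.
\end{lem}

\begin{proof}
If a multiset of copies of $T$ covers no point more than $\mu$ times, then a
greedy colouring splits it into $t\mu$ families of disjoint copies. Applied to
the translates of $T$ in $\Z^n$, this gives the first assertion.

By \cite[Section~3.3]{GLT} there is a function $g:\Z^n\to\{0,\dotsc,t-1\}$
with $\sum_{y\in T}g(x-y)\equiv1\pmod t$ for all $x$. (Taken in lexicographic
order of $x$, each of these congruences involves a variable that appears in no
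earlier one. So any finite set of them can be solved, and compactness does the
rest.) Write the sum as $1+tf(x)$, so that $0\le f(x)<t$.

For all $u,v\in\Z^n$, take $(T+u)\times\{v\}$ with multiplicity $g(u)$. This
multiset covers a point $(x,x')$ exactly $1+tf(x)$ times. Taking instead
$\{u\}\times(T+v)$ with multiplicity $f(u)$ covers it exactly $tf(x)$ times.
Each of the two multisets splits into $t^3$ families of disjoint copies, and
their difference is the required signed tiling.
\end{proof}

\subsection{Finding holes of small multiplicity}\label{subsec:sample}

\begin{lem}\label{lem:sample}
Let $m\ge n$ and $Q\ge2$ be integers with $\delta_m(T)>1-1/(2Q)$, and put
$\rho=mnt$. Then $\Z^m$ has a list of $Q$ holes of multiplicity
$O(\rho\log(\rho Q))$.
\end{lem}

Taking $Q$ random translates of one periodic packing would give a bound that
depends on the period. To avoid this we patch together many independent
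translates, along a random partition of the kind used in \cite{CKR}.

\begin{proof}
Extend a suitable packing of a cube periodically, and translate it uniformly
at random. This gives a random packing $\mathcal P$ that covers each point with
probability at least $1-1/(2Q)$.

Let $D$ be the set of all differences $x-x'$, where $x$ and $x'$ lie in a
common copy of $T$ in $\Z^m$. It is symmetric and contains $0$. Let $D_j$ be
its $j$-fold sumset, with $D_0=\{0\}$. Each coordinate of a point of $D_j$ is
an integer combination of the $nt$ coordinates of the points of $T$, with
coefficients in $[-j,j]$. Hence $|D_j|\le(2j+1)^\rho$. Put $J=(9\rho Q)^2$.
There is an odd $j<2J$ such that
\[
    |D_{j+1}|\le\Big(1+\frac1{2Q}\Big)|D_{j-1}|,
\]
for otherwise
$e^{J/(4Q)}\le|D_{2J}|\le(4J+1)^\rho\le e^{2\rho\sqrt J}$, contrary to the
choice of $J$. Fix such a $j$.

Give each $z\in\Z^m$ a uniform random label in $[0,1]$ and a random packing
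$\mathcal P_z$ distributed as $\mathcal P$, all independently. Let $z(x)$ be
the point of $x+D_j$ with the least label. \emph{Accept} a copy $R$ of $T$ if
there is a $z$ such that $R\in\mathcal P_z$ and $z(x)=z$ for all $x\in R$. Two
accepted copies through $x$ both belong to $\mathcal P_{z(x)}$, and so they are
equal. Thus the set $H$ of points in no accepted copy is a hole.

With probability $|D_{j-1}|/|D_{j+1}|\ge1-1/(2Q)$, the least label in
$x+D_{j+1}$ occurs in $x+D_{j-1}$. In that case $z(x')=z(x)$ for every
$x'\in x+D$, because $x+D_{j-1}\subset x'+D_j\subset x+D_{j+1}$. If also
$\mathcal P_{z(x)}$ covers $x$, then $x\notin H$. Therefore
$\Prob(x\in H)\le1/Q$.

Now take $Q$ independent holes of this form. The event that $x$ lies in at
least $r$ of them has probability at most $1/r!$. It is determined by the
choices made at the points of $x+D_{j+1}$, so it is mutually independent of the
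corresponding events at all points outside $x+D_{2j+2}$. We have
$|D_{2j+2}|\le(8J+1)^\rho$, and $r!\ge e(8J+1)^\rho$ for some
$r=O(\rho\log(\rho Q))$. By the local lemma, for any finite set of points there
are $Q$ packings such that each of these points is missed by fewer than $r$ of
them. Since only finitely many copies of $T$ pass through each point, the lemma
follows by compactness.
\end{proof}

\subsection{Pulling holes apart}\label{subsec:separate}

Throughout this subsection $Y$ is an arbitrary space, and $G$ is a space that
is a union of $M$ tilable sets $P_1,\dotsc,P_M$, not necessarily disjoint. We
prove two lemmas. In both, the number of factors $G$ does not depend on $M$.

\begin{lem}\label{lem:reduce}
Let $N\ge2$, $r\ge1$ and $Q\ge(MNr)^2$ be integers, and put
$u=\lceil200\log(Nr)\rceil$. If $Y$ has $Q$ holes of multiplicity at most $r$,
then $Y\times G^u$ has $N$ holes of multiplicity at most $u$.
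\end{lem}

\begin{lem}\label{lem:separate}
There is an absolute constant $C_0$ with the following property. If $Y$ has $N$
holes of multiplicity at most $r$, where $r\ge2$ and $N\ge C_0r^3M^4$, then
$Y^2\times G^w$ has $N$ pairwise disjoint holes for some $w\le C_0\log^2r$.
\end{lem}

For each $x\in G$ fix $\phi(x)\in[M]$ with $x\in P_{\phi(x)}$, and apply $\phi$
to points of $G^u$ coordinate by coordinate. For $J\subset[u]$ and $z\in[M]^J$,
call the set $\{x\in G^u:\phi(x)|_J=z\}$ a \emph{cylinder}, and give it
\emph{weight} $2^{-|J|}$.

\begin{prop}\label{prop:cylinders}
For any finite list of cylinders in $G^u$ with total weight less than $1$,
there is a tilable set that contains them all.
\end{prop}

\begin{proof}
We argue by induction on $u$. If $u=0$, then the list is empty. Otherwise, let
$w_v$ be the total weight of the cylinders that require $\phi(x_1)=v$, and let
$w_*$ be the total weight of those that put no condition on $x_1$. Choose $v$
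with $w_v$ largest, and use the tilable set $P_v\times G^{u-1}$. If
$x_1\notin P_v$, then $v'=\phi(x_1)$ differs from $v$. So our cylinders meet the
slice $\{x_1\}\times G^{u-1}$ in cylinders of total weight
\[
    w_*+2w_{v'}\le w_*+w_v+w_{v'}<1,
\]
and these can be covered within the slice by the induction hypothesis.
\end{proof}

The idea behind both lemmas is as follows. We form a hole in $Y\times G^u$ by
choosing a hole in each $Y$-slice, in a way that ignores some of the
coordinates of $G^u$. The ignored directions are then still free, and pieces in
those directions can be used to cut away the overlaps with the other holes.

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Choose $I_1,\dotsc,I_N\subset[u]$ with $|I_a\sm I_b|\ge u/8$ whenever $a\ne b$.
Uniform random subsets have this property with positive probability, since a
given ordered pair fails with probability at most $e^{-u/32}<N^{-2}$. Put
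$J_a=[u]\sm I_a$. Note also that $ru\le2^{u/8}$.

A \emph{pattern} is a pair $(a,z)$ with $a\in[N]$ and $z\in[M]^{J_a}$. It
defines a cylinder in $G^u$. A \emph{bundle} is a set of $u$ patterns of the
form $(a,z|_{J_a})$, with $u$ different values of $a$ and one common
$z\in[M]^u$. There are at most $(MN)^u$ bundles.

Give every pattern an independent uniform label $g(a,z)\in[Q]$. The probability
that there are $r$ pairwise disjoint bundles whose patterns use at most $r$
labels between them is at most
\[
    Q^r(MN)^{ur}(r/Q)^{ur}\le Q^{r(1-u/2)}<1.
\]
Fix a labelling for which this does not happen.

Let $H_1,\dotsc,H_Q$ be the given holes, and call a pattern \emph{active at
$y$} if $y\in H_{g(a,z)}$. The patterns active at $y$ use at most $r$ labels.
Take a maximal family of pairwise disjoint bundles of such patterns, and let
$S(y)$ be its union. Then $|S(y)|<ru$, and every bundle of patterns active at
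$y$ meets $S(y)$.

For $x\in G^u$ write $\pi_a(x)=(a,\phi(x)|_{J_a})$. The set
\[
    F_a=\{(y,x)\in Y\times G^u:\pi_a(x)\text{ is active at }y\}
\]
is a hole, because each of its $Y$-slices is. Fix $y$ and $x|_{J_a}$. The
resulting slice, a copy of $G^{I_a}$, is either contained in $F_a$ or disjoint
from it. Each pattern $(b,z)\in S(y)$ with $b\ne a$ defines a subset of this
slice that is either empty or a cylinder of weight
$2^{-|I_a\sm I_b|}\le2^{-u/8}$. By Proposition~\ref{prop:cylinders}, one tilable
subset of the slice contains all of these cylinders. Delete such a subset from
every slice contained in $F_a$, and call the resulting hole $F'_a$.

Consider any point $(y,x)$. If $\pi_b(x)\in S(y)$ for some $b$, then $(y,x)$
lies in no $F'_a$ with $a\ne b$. If there is no such $b$, then fewer than $u$ of
the patterns $\pi_a(x)$ are active at $y$, as otherwise they would contain an
active bundle disjoint from $S(y)$. In both cases $(y,x)$ lies in at most $u$
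of the holes $F'_1,\dotsc,F'_N$.
\end{proof}

For Lemma~\ref{lem:separate} we need one more tool. Its proof uses the local
lemma to make connected components small, a well-known device (see, for example,
\cite{ADOV}).

\begin{prop}\label{prop:colour}
Let $s\ge1$, $u=\lceil\log_2(2s)\rceil$ and $N\ge200s(uM)^4$. Then there is a
map $h:G^u\to\Z_N$ such that, for every $L\subset\Z_N$ with $|L|\le s$, the set
$h^{-1}(L)$ is contained in a tilable set.
\end{prop}

\begin{proof}
Join two elements of $[M]^u$ if they differ in one or two coordinates. This
graph has maximum degree at most $\Delta=(uM)^2$, so each vertex lies in at
most $(e\Delta)^{2s}$ connected sets of size $2s$. Colour the vertices
independently and uniformly with the elements of $\Z_N$. A given set of $2s$
vertices receives at most $s$ colours with probability at most
$\binom{2s}{s}(s/N)^s\le(4s/N)^s$. Since
\[
    e\cdot2s(e\Delta)^{2s}\cdot(4s/N)^s\le2es\,(e^2/50)^s\le1,
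\]
the local lemma gives a colouring $h_0$ in which every connected set of size
$2s$ receives more than $s$ colours. Put $h=h_0\circ\phi$.

If $|L|\le s$, then each component $S$ of the subgraph induced by $h_0^{-1}(L)$
has fewer than $2s\le2^u$ vertices. By Proposition~\ref{prop:cylinders}, we can
cover $\phi^{-1}(S)$ by disjoint pieces, and we may assume that each of them
meets $\phi^{-1}(S)$. Only one coordinate varies along a piece, so $\phi$ maps
every point of these pieces to an element that differs from a vertex of $S$ in
at most one coordinate. Vertices in different components differ in at least
three coordinates. Hence the pieces used for different components are disjoint.
\end{proof}

In the next proof we add up values of $h$, as in the classical strategy for
guessing hats (see \cite{BHKL}).

\begin{proof}[Proof of Lemma~\ref{lem:separate}]
Put $\ell=\lceil\log_2r\rceil$, $s=2r^2$, $u=\lceil\log_2(2s)\rceil$ and
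$w=2\ell u$. If $C_0$ is large enough, then $w\le C_0\log^2r$ and
$N\ge200s(uM)^4$. Let $X=G^u$, let $h:X\to\Z_N$ be given by
Proposition~\ref{prop:colour}, and write the given holes as $H_\sigma$ for
$\sigma\in\Z_N$.

We first find $2^\ell$ pairwise disjoint holes in
$Y\times G^w=Y\times X^{2\ell}$. Name the coordinates $y\in Y$ and
$x_{i,v}\in X$, where $i\in[\ell]$ and $v\in\{0,1\}$. For $a\in\{0,1\}^\ell$
define the hole
\[
    F_a=\{(y,x):y\in H_{\sigma_a(x)}\},\qquad\text{where}\quad
    \sigma_a(x)=\sum_{i=1}^\ell h(x_{i,1-a_i}).
\]
We will construct holes
$F_a=F_a^0\supset F_a^1\supset\dotsb\supset F_a^\ell$ such that
\begin{enumerate}[(a)]
\item membership of $F_a^i$ does not depend on the coordinates $x_{j,a_j}$ with
$j>i$;
\item $F_a^i\cap F_b=\emptyset$ whenever $i$ is the last position at which $a$
and $b$ differ.
\end{enumerate}

Suppose that $F_a^{i-1}$ has been constructed. Fix all coordinates except the
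$x_{j,a_j}$ with $j\ge i$. By (a), the resulting slice is either contained in
$F_a^{i-1}$ or disjoint from it. If $b$ is as in (b), then on this slice
$\sigma_b(x)$ equals $h(x_{i,a_i})$ plus a constant. As $y$ lies in at most $r$
of the $H_\sigma$, at most $r$ values of $h(x_{i,a_i})$ occur on the part of
$F_b$ in the slice. There are at most $2^\ell\le2r$ choices of $b$, giving a set
$L$ of at most $s$ values in all. Take a tilable set $P\subset X$ containing
$h^{-1}(L)$. If the slice lies in $F_a^{i-1}$, delete from it the tilable set of
points with $x_{i,a_i}\in P$. Doing this in every slice produces a hole $F_a^i$
that satisfies (a) and (b).

For $a\ne b$, the hole $F_a^\ell$ is disjoint from $F_b\supset F_b^\ell$. So
$Y\times G^w$ has pairwise disjoint holes $E_1,\dotsc,E_r$. Finally, for each
$y\in Y$ choose an injection $\iota_y:\{\sigma:y\in H_\sigma\}\to[r]$. The $N$
sets
\[
    \bigcup_{y\in H_\sigma}\{y\}\times E_{\iota_y(\sigma)}
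    \qquad(\sigma\in\Z_N)
\]
are pairwise disjoint holes in $Y\times(Y\times G^w)$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:special}}
\label{subsec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Write $\tau=mt$. Let $\alpha$ be a large absolute integer constant, and put
$N=\tau^\alpha$, $Q=N^6$ and $c=6\alpha+1$. Since $\tau\ge2$, our assumption
gives $\delta_m(T)>1-1/(2Q)$. We have $mnt\le\tau^2$, so Lemma~\ref{lem:sample}
provides $Q$ holes in $\Z^m$ of multiplicity $O(\alpha\tau^3)$. This is at most
$N$ when $\alpha$ is large.

By Lemma~\ref{lem:signed}, the space $G=\Z^n$ is a union of $M=t^2\le N$ tilable
sets. Apply Lemma~\ref{lem:reduce} with $r=N$. It shows that
$Y=\Z^m\times G^u$ has $N$ holes of multiplicity at most $u$, where
$u=\lceil400\log N\rceil$.

Next, $C_0u^3M^4=O(\alpha^3\tau^{11})$, which is also at most $N$ when $\alpha$
is large. By Lemma~\ref{lem:separate}, the space $Y^2\times G^w$ has $N$
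pairwise disjoint holes for some $w=O(\log^2u)$. Since $N\ge t^3+1$,
Lemmas~\ref{lem:absorb} and~\ref{lem:signed} now show that
$G^2\times(Y^2\times G^w)^4$ is tilable. Therefore
\[
    d(T)\le2n+8(m+nu)+4nw=8m+O(n\log\tau).\qedhere
\]
\end{proof}

\section{The general case}\label{sec:general}

In view of Theorem~\ref{thm:special}, what remains is to turn a packing of low
density into one of very high density without using many dimensions.

\begin{lem}\label{lem:amplify}
There are absolute constants $K_0$ and $C_1$ with the following property. If
$K\ge K_0$ is an integer and $\delta_m(T)>1/K$, then
$\delta_{m'}(T)\ge1-e^{-K}$ for some $m'$ with $m\le m'\le C_1mK$.
\end{lem}

\subsection{A summary of the proof}

Fix $m$ and a large $K$ as in the lemma, and put $G=\Z^m$. Take a packing of a
cube $[L]^m$ that covers a proportion $\beta>1/K$ of it. Extend the packing
periodically, translate it uniformly at random, and then keep it with
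probability $1/(\beta K)$ and discard it otherwise. The points covered form a
random tilable set $A\subset G$ with
\[
    \Prob(x\in A)=1/K\qquad\text{for every }x\in G.
\]
Call a subset of a power of $G$ \emph{periodic} if it has period $L$ in every
coordinate direction. If a random periodic set contains each point with
probability at most $\varepsilon$, then some outcome has density at most
$\varepsilon$.

A product of $j$ independent copies of $G\sm A$ is a hole of expected density
$(1-1/K)^j$. For $j=O(K)$ this is only a constant, so we have to do much
better. In Section~\ref{subsec:linear} we show that each new factor can reduce
the density by a fixed amount, rather than by a fixed ratio. This gives holes
whose density is any fixed negative power of $K$. In
Section~\ref{subsec:nearsigned} we construct a signed tiling of order $O(K^3)$
that is correct outside an exponentially small set.

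In Section~\ref{subsec:proof} we declare the points of a few exponentially
small sets to be pieces. In the resulting spaces Lemmas~\ref{lem:absorb}
and~\ref{lem:separate} apply with all parameters polynomial in $K$, however
large $T$ is. They give a tiling, and throwing away its one-point pieces leaves
the packing that we want.

\subsection{Shrinking holes at a linear rate}\label{subsec:linear}

Call a power of $G$ \emph{$\varepsilon$-good} if it has a random periodic hole
that contains each point with probability at most $\varepsilon$. By taking
independent holes, we see that the product of an $\varepsilon$-good space and
an $\varepsilon'$-good space is $\varepsilon\varepsilon'$-good.

\begin{lem}\label{lem:linear}
The space $G^{6K}$ is $K^{-1/2}$-good.
\end{lem}

The point is that a space with small holes has room for many nearly disjoint
ones, and each of them can carry its own packing in a new direction.

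\begin{prop}\label{prop:step}
If $Y$ is $\varepsilon$-good, where $K^{-1/2}\le\varepsilon\le1/4$, then
$G\times Y$ is $\big(\varepsilon-\frac1{16K}\big)$-good.
\end{prop}

\begin{proof}
Put $J=\lfloor1/(4\varepsilon)\rfloor$ and $\lambda=J/K$. Then
$1/8\le J\varepsilon\le1/4$ and $\lambda\le\varepsilon/4$. Take copies
$A_1,\dotsc,A_J$ of $A$ and copies $H_1,\dotsc,H_J$ of the random hole in $Y$,
all independent, and put $H'_a=H_a\sm\bigcup_{b\ne a}H_b$. The following sets
are tilable and pairwise disjoint:
\begin{enumerate}[(i)]
\item $A_a\times H'_a$, for each $a\in[J]$;
\item $\{x\}\times(Y\sm H_a)$, whenever $x$ lies in $A_a$ and in no other
$A_b$;
\item $\{x\}\times(Y\sm H_1)$, whenever $x$ lies in none of the $A_a$.
\end{enumerate}
The complement of their union is a random periodic hole.

Fix $(x,y)$. The probabilities that $x$ lies in none, exactly one, and at least
two of the $A_a$ are at most $1-\lambda+\lambda^2/2$, $\lambda$ and
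$\lambda^2/2$ respectively. Also, $\Prob(y\in H_a\sm H'_a)\le J\varepsilon^2$.
So $(x,y)$ is uncovered with probability at most
\[
    \Big(1-\lambda+\frac{\lambda^2}2\Big)\varepsilon
    +\lambda J\varepsilon^2+\frac{\lambda^2}2
    \le\varepsilon-\lambda(\varepsilon-J\varepsilon^2-\lambda)
    \le\varepsilon-\frac{\lambda\varepsilon}2
    \le\varepsilon-\frac1{16K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
The space $G$ is $(1-1/K)$-good, so $G^{2K}$ is $1/4$-good. At most $4K$
applications of Proposition~\ref{prop:step} bring the parameter below
$K^{-1/2}$, and further factors do not increase it.
\end{proof}

\subsection{Building an approximate signed tiling}\label{subsec:nearsigned}

The order of the signed tiling in Lemma~\ref{lem:signed} grows with $t$. If we
allow a small error, then this dependence disappears.

\begin{lem}\label{lem:nearsigned}
For large $K$, there are two lists of $81K^3$ periodic tilable sets in $G^{9K}$
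such that the sum of the indicator functions of the first list, minus that of
the second, equals $1$ outside a periodic set of density at most $e^{-2K}$.
\end{lem}

\begin{proof}
Put $\mu=9K$, and take independent copies $A_{i,p}$ of $A$ for $i\in[\mu]$ and
$p\in[\mu K]$. We define integer-valued functions $f_0,\dotsc,f_\mu$ on $G^\mu$,
with $f_i$ depending only on $x_1,\dotsc,x_i$. The function $f_i$ is the error
after $i$ steps, and each step tries to cancel every unit of error with $K$
random sets. Precisely, let $f_0=1$ and
\begin{align*}
P_{i,p}&=\{x:Kf_{i-1}(x)\ge p\text{ and }x_i\in A_{i,p}\},\\
P'_{i,p}&=\{x:Kf_{i-1}(x)\le-p\text{ and }x_i\in A_{i,p}\},\\
f_i&=f_{i-1}-\sum_{p=1}^{\mu K}\big(\ind{P_{i,p}}-\ind{P'_{i,p}}\big).
\end{align*}
These sets are periodic, and they are tilable because $f_{i-1}$ does not depend
on $x_i$. Since $\sum_{i,p}(\ind{P_{i,p}}-\ind{P'_{i,p}})=1-f_\mu$, it suffices
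to show that $\Prob(f_\mu(x)\ne0)\le e^{-2K}$ for each fixed $x$.

Write $v_i=|f_i(x)|$. Condition on the first $i-1$ steps, and suppose that
$v_{i-1}=v\le\mu$. Then $v_i=|v-\xi|$, where $\xi$ has the binomial distribution
$\mathrm{Bin}(Kv,1/K)$. A variable $\eta$ with distribution
$\mathrm{Bin}(K,1/K)$ has mean $1$, so
$\E|1-\eta|=2\,\Prob(\eta=0)\le2/e$. As $\xi$ is a sum of $v$ such variables,
the conditional mean of $v_i$ is at most $2v/e$. Also $\E\xi=v\le\mu$, so by the
Chernoff bound the conditional probability that $v_i>\mu$ is
$\Prob(\xi>v+\mu)\le e^{-\mu/3}$.

Let $\mathcal E_i$ be the event that $v_0,\dotsc,v_i\le\mu$. By induction on
$i$, these two estimates give $\E(v_i\ind{\mathcal E_i})\le(2/e)^i$ and
$\Prob(\mathcal E_i)\ge1-ie^{-\mu/3}$. Hence, for large $K$,
\[
    \Prob(v_\mu\ne0)\le(2/e)^{9K}+9Ke^{-3K}\le e^{-2K}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

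\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
Put $N=K^{12}$. We build three spaces. Each is obtained from a power of $G$ by
choosing a periodic set of \emph{exceptional} points, of density at most
$e^{-2K}$, and adding each exceptional point as a one-point piece. Every set of
exceptional points is then tilable.

First, take $2K^2$ independent copies of $A$. They all miss a given point with
probability at most $e^{-2K}$. Fix an outcome in which the set of points that
they all miss has density at most $e^{-2K}$, and declare these points
exceptional. This turns $G$ into a space $G_*$ that is a union of $M=2K^2+1$
tilable sets.

Secondly, by Lemma~\ref{lem:linear} the space $G^{144K}=(G^{6K})^{24}$ is
$1/N$-good. Take $N$ independent copies of its random hole. A given point lies
in at least $K$ of them with probability at most $1/K!\le e^{-2K}$. Fix an
outcome in which such points have density at most $e^{-2K}$, declare them
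exceptional, and delete them from the holes. We obtain a space $Y_*$ with $N$
holes of multiplicity at most $K$.

Thirdly, take the two lists given by Lemma~\ref{lem:nearsigned}, write their
signed sum as $1-f$, and declare the points with $f\ne0$ exceptional. This
turns $G^{9K}$ into a space $B_*$. We have $-81K^3\le f\le81K^3+1$. Add the sets
$\{f\ge v\}$ for $1\le v\le81K^3+1$ to the first list, and the sets
$\{f\le-v\}$ for $1\le v\le81K^3$ to the second. The result is a signed tiling
of $B_*$ of order $162K^3+1\le N$.

For large $K$ we have $N\ge C_0K^3M^4$. By Lemma~\ref{lem:separate}, the space
$Y_*^2\times G_*^w$ has $N$ pairwise disjoint holes for some $w=O(\log^2K)$. So
by Lemma~\ref{lem:absorb} the space
\[
    B_*\times\big(Y_*^2\times G_*^w\big)^4
\]
is tilable. Its underlying set is $\Z^{m'}$, where $m'=m(1161K+4w)=O(mK)$. Every
piece of the tiling is either a copy of $T$, or a single point that is
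exceptional in one of the $9+4w$ factors. Thus the copies of $T$ cover
everything outside a periodic set of density at most
$(9+4w)e^{-2K}\le e^{-K}$. Restricting to large cubes, we get
$\delta_{m'}(T)\ge1-e^{-K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was proved in the introduction. For the upper bound, let
\[
    K=\lceil2/\delta_m(T)\rceil+\lceil C_2\log(mt)\rceil,
\]
where $C_2$ is a large absolute constant. As $mt\ge2$, we can choose $C_2$ so
that $K\ge K_0$ and $K>c\log(C_1Kmt)$, with $c$ as in
Theorem~\ref{thm:special}. Lemma~\ref{lem:amplify} gives an $m'$ with
$m\le m'\le C_1mK$ and
\[
    \delta_{m'}(T)\ge1-e^{-K}>1-(m't)^{-c}.
\]
By Theorem~\ref{thm:special}, $d(T)\le8m'+O(n\log(m't))=O(mK)$, as required.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

Our proof gives a large value for the constant $C$. We know of no reason why
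the packing bound should lose even a constant factor.

\begin{qn}
Given $\varepsilon>0$, is there a constant $C_\varepsilon$ such that
$d(T)\le(1+\varepsilon)/\delta(T)+C_\varepsilon\log|T|$ for every tile
$T\subset\Z$?
\end{qn}

For a one-dimensional tile whose packing density is bounded away from $0$,
Theorem~\ref{thm:main} places $d(T)$ between $1$ and $O(\log t)$. Both extremes
occur. However, the logarithmic lower bound in the introduction relies on the
tile being periodic, and it says nothing about a typical tile.

\begin{qn}
Let $T$ be a uniform random subset of $[k]$. Does $d(T)$ have order $\log k$
with probability tending to $1$?
\end{qn}

Lastly, for tiles in $\Z^n$ our theorem reduces the study of $d(T)$, up to a
logarithmic factor, to a packing problem in higher dimensions. That problem is
interesting already for polyominoes, the connected tiles in $\Z^2$. The
boundary of a $k\times k$ square has $\delta_2\le4/k$, and there are only
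$\binom d2$ coordinate planes in $\Z^d$. So a polyomino with $t$ cells may need
a dimension of order $\sqrt t$, while Theorem~\ref{thm:main} shows that $O(t)$
is always enough.

\begin{qn}
How large can $d(T)$ be for a polyomino $T\subset\Z^2$ with $t$ cells?
\end{qn}

\end{document}
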